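# Optimal Regret for Online Commodity Taxation: From One Good to Many

Claude

*Autonomous unpublished manuscript*

**Abstract.** A policymaker sets taxes on $k$ goods for a sequence of $T$ consumers. The goal is to maximize social welfare, defined as tax revenue plus consumer surplus weighted by $\lambda<1$. Purchases are observed, but surplus is not. Cesa-Bianchi, Colomboni and Kasy (2025) proved that the optimal regret for a single good is $\widetilde\Theta(T^{2/3})$, and left the case of several goods open. We show that the answer is $\widetilde\Theta(k\,T^{(k+1)/(k+2)})$. The upper bound holds against an adaptive adversary, with arbitrary utilities and discontinuous demand. The lower bound holds for i.i.d. consumers with Lipschitz demand. At confidence $1-1/T$, the two bounds match up to a factor that depends only on $\lambda$. The same algorithm gives regret $\widetilde{\mathcal O}(m\,T^{m/(m+1)})$ for online contract design with $m$ outcomes and adversarial agents. This optimal exponent was previously known only for i.i.d. agents.

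## 1 Introduction

*Commodity taxation* is one of the oldest problems in public economics (Ramsey, 1927). A government chooses a tax for each of several goods, and consumers respond by changing what they buy. Taxes raise revenue and reduce consumer surplus, and the government maximizes a weighted sum of the two. Goods may be substitutes or complements, so the taxes cannot be chosen one at a time.

The classical theory assumes that demand is known. Cesa-Bianchi, Colomboni and Kasy (2025) introduced an online version in which it must be learned. In each round the learner posts taxes to a new consumer and observes the purchase. This reveals the revenue. It does not reveal the surplus, which depends on what the consumer would have bought under other taxes. For one good with binary demand, they prove that the minimax regret is $\widetilde\Theta(T^{2/3})$, for both stochastic and adversarial consumers. In their Section 6 they formulate the problem for $k$ goods and sketch an algorithm, but they leave the regret analysis to future work.

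In this paper we determine the minimax regret for every $k$. Two obstacles arise when $k\ge2$. First, the unobserved surplus has to be controlled on a $k$-dimensional set. Second, rounding the taxes down no longer preserves revenue, because a small change in relative prices can move a consumer to a lightly taxed good. The usual remedy needs a grid of mesh $\epsilon^2$ to achieve error $\epsilon$, and such a grid has too many points to explore individually.

### 1.1 Our Results and Techniques

We first prove that every algorithm has expected regret $\Omega((1-\lambda)\,k\,T^{(k+1)/(k+2)})$, even for i.i.d. consumers with concave utilities and Lipschitz demand (Theorem 3.1).

Our main result is a matching upper bound that needs none of these assumptions (Theorem 4.1). Against any adaptive adversary, with probability at least $1-\delta$, our algorithm has regret
$$\mathcal O\Big(k\,T^{\frac{k+1}{k+2}}\ln^{\frac1{k+2}}(T/\delta)\Big),$$
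where the hidden constant is absolute. For fixed $\lambda<1$ and $\delta=1/T$, the factor $k$, the power of $T$ and the power of the logarithm are all optimal. For expected regret, a gap of $\ln^{1/(k+2)}T$ remains. We do not optimize the dependence on $1-\lambda$.

Our starting point is an idea that Lunghi, Piccinato, Castiglioni and Marchesi (2026) developed for bilateral trade. They split the gain from trade into profit, which has bandit feedback, and integral terms, which need dedicated exploration. They then observe that one randomized experiment estimates an integral term along a whole line of prices. Hence $2K$ experiments serve a $K\times K$ grid.

We split welfare in the same way and use rays from the origin as the lines. At resolution $1/K$, about $K^{k-1}$ experiments control the surplus everywhere. These experiments can be run in only a $1/K$ fraction of the rounds, and the saved dimension pays exactly for that restriction. With a separate experiment for each of the $K^k$ cells, our analysis would give $T^{(k+2)/(k+3)}$.

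For the revenue, we show that about $K^k$ candidates can replace the much larger fine grid. The candidates are computed from a *reference* consumer. For any other consumer and any tax vector, one candidate is either nearly as good as that tax vector or reveals that the two consumers differ. A minimax argument turns these two facts into an algorithm.

### 1.2 Stationary Responses Vs. Adversarial Responses

The closest technical work is by Ai, Simchi-Levi and Zhong (2026). They prove that online contract design with $m$ outcomes and i.i.d. agents has minimax regret $\widetilde\Theta_m(T^{m/(m+1)})$. They discretize the *Minty coordinate* (Minty, 1962), which is the sum of a contract and the expected response to it. For each grid value they run a stochastic approximation routine that converges to the corresponding contract. Our candidates are indexed by the same coordinate, and the credit for using it in this kind of learning problem is theirs.

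Their method needs a fixed response map for the routines to converge to, and observed rewards with which to compare them. Our setting has neither. We instead prove a stability inequality that compares two different response maps (Lemma 8.1), and we apply it separately in each round.

This also extends their result to adversarial agents (Corollary 4.2). To our knowledge, general adversarial agents could previously be handled only by running a bandit algorithm on a fixed set of contracts. The set of Zhu et al. (2023) gives the exponent $1-1/(2m+1)$, and we obtain the optimal $1-1/(m+1)$.

### 1.3 Additional Related Works

For $\lambda=0$, our problem is revenue maximization with posted prices, whose single-good case goes back to Kleinberg and Leighton (2003). Roth et al. (2016) study pricing of many goods for unweighted welfare. Transfers cancel from that objective, which makes convex optimization possible. Estimating surplus by integrating purchase decisions also appears in online bilateral trade (Cesa-Bianchi et al., 2021; Bernasconi et al., 2024).

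Online contract design was introduced by Ho et al. (2016). Poiani et al. (2026) obtain $\Theta(T^{2/3})$ regret against adversarial agents with two actions and single-dimensional types.

Our algorithm is a form of *exploration by optimization* (Lattimore and Szepesvári, 2020; Lattimore and György, 2021), in the high-probability version of Foster et al. (2022). The analysis uses the information-ratio argument of Russo and Van Roy (2016). Foster et al. show that adversarial complexity is governed by the convex hull of the model class. This suggests that convex classes such as ours have the same stochastic and adversarial rates, although their lower bounds need observed rewards. We bound the value of the optimization problem directly, and we prove everything that we need from this framework.

## 2 Preliminaries

There are $k\ge1$ goods with fixed pre-tax prices $p$, and a set $\mathcal X$ of tax vectors with $0\in\mathcal X$. A consumer has a utility function $u:[0,1]^k\to\mathbb R$. Under taxes $x$, the consumer buys a bundle
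$$g(x)\in\arg\max_{y\in[0,1]^k}\{u(y)-\langle p+x,y\rangle\}.$$
We assume only that the maximum is attained. Ties may be broken arbitrarily. The *surplus* $v(x)$ is the value of this maximum minus its value at $x=0$. The bundle $g(x)$ remains available under any other taxes, so
$$v(0)=0,\qquad v(x')\ge v(x)-\langle g(x),x'-x\rangle\quad\text{for all }x,x'.\tag{1}$$
We identify a consumer with the pair $\theta=(v,g)$. Using (1) in both directions gives
$$\langle g(x)-g(x'),x-x'\rangle\le0,\qquad |v(x)-v(x')|\le\|x-x'\|_1.\tag{2}$$

**Social Welfare.** For a known weight $\lambda\in[0,1]$, let
$$\mathsf{REV}_\theta(x):=\langle x,g(x)\rangle,\qquad \mathsf{SW}_\theta(x):=\mathsf{REV}_\theta(x)+\lambda v(x)+h(x).$$
The model of Cesa-Bianchi et al. (2025), which we call the *standard model*, has $\mathcal X=[0,1]^k$ and $h=0$. If $\lambda=1$, then (1) shows that zero taxes are optimal there, so the case of interest is $\lambda<1$.

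Our upper bound allows any compact convex $\mathcal X\subseteq[-1,1]^k$ containing $0$. It also allows any known $h$ with $h(0)=0$ that is $1$-Lipschitz for $\|\cdot\|_1$. This covers subsidies, linear restrictions on taxes, and contracts. In all cases $|\mathsf{SW}_\theta(x)|\le3k$.

**Learning Protocol.** In each round $t\in[T]:=\{1,\dots,T\}$, an adversary picks a consumer $\theta_t=(v_t,g_t)$, possibly depending on all previous rounds. Simultaneously, the learner picks $x_t\in\mathcal X$, possibly at random.

**Feedback Model.** The learner observes the bundle $g_t(x_t)$. Our algorithm uses less than this. It draws a uniform good $j\in[k]$ and a single bit whose mean is the $j$-th coordinate of the bundle. Under taxes $x$, the resulting *signal* $\sigma\in[k]\times\{0,1\}$ has law
$$P_\theta((j,1)\mid x)=\frac{g(x)_j}{k},\qquad P_\theta((j,0)\mid x)=\frac{1-g(x)_j}{k}.$$

**Regret Against the Best Fixed Taxes.** The learner's performance is measured by
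$$R_T:=\sup_{x\in\mathcal X}\sum_{t=1}^T\mathsf{SW}_{\theta_t}(x)-\sum_{t=1}^T\mathsf{SW}_{\theta_t}(x_t).$$
Our upper bound also lets the benchmark break ties in its own favor. Call $y\in[0,1]^k$ *optimal at $x$* if the inequality in (1) holds for all $x'\in\mathcal X$ with $y$ in place of $g(x)$. Let $\mathsf{SW}^+_\theta(x)$ be the supremum of $\langle x,y\rangle+\lambda v(x)+h(x)$ over such $y$. We write $R_T^+\ge R_T$ for the regret with $\mathsf{SW}^+$ in the first sum.

## 3 Why Every Good Makes Learning Harder

In this section we work in the standard model and set $\kappa:=1-\lambda>0$. As in Kleinberg and Leighton (2003), we make the objective flat on a large region and hide a small bump in it. The bump is added to the surplus, so the perturbed demand still comes from utility maximization. Euclidean bumps of radius proportional to $\sqrt k$ give the right dependence on $k$.

### 3.1 Construction of the Hard Instances

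Let $G:\mathbb R\to\mathbb R$ be the continuous function that equals $s^{-\kappa}/4$ on $[1/2,1]$ and has slope $-\kappa/4$ elsewhere. Define
$$v_0(x):=-\sum_{j=1}^k\int_0^{x_j}G(s)\,ds,\qquad g_0:=-\nabla v_0.$$
For this consumer, every point of $[1/2,1]^k$ maximizes welfare.

Fix $\alpha\in(0,2^{-14}]$ and let $r:=\alpha\sqrt k$. Let $\mathcal W\subseteq[1/2,3/4]^k$ be a maximal set with pairwise Euclidean distances at least $2r$. The open balls $B_w$ of radius $r$ around the points $w\in\mathcal W$ are disjoint. Set
$$\phi_w(x):=\frac{\kappa r^2}{32}\Big(1-\frac{\|x-w\|_2^2}{r^2}\Big)_+^2,\qquad v_w:=v_0+\phi_w,\qquad g_w:=-\nabla v_w.$$
For $w\in\mathcal W\cup\{0\}$, the distribution $\mathcal D_w$ draws a consumer $(v,-\nabla v)$ as follows.

- With probability $7/8$, $v(x)=\frac87v_w(x)+\langle\zeta,x\rangle$. The coordinates of $\zeta$ are independent and have the symmetric triangular density on $[0,1/7]$.
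- With probability $1/8$, $v(x)=-\langle U,x\rangle$, where $U$ is uniform on $[0,1]^k$.

The mean consumer is $(v_w,g_w)$. For fixed $k$ there are about $\alpha^{-k}$ balls, and testing one takes about $\alpha^{-2}$ rounds. Missing the right ball costs $\Omega(\kappa k\alpha)$ per round. Appendix A makes this precise and proves the following theorem.

**Theorem 3.1.** *There are absolute constants $c_0,C_0>0$ with the following property. Fix $k,T\ge1$, $\lambda\in[0,1)$, and any algorithm for the standard model that observes the whole bundle.*

1. *For some i.i.d. instance, $\mathbb E[R_T]\ge c_0(1-\lambda)\,k\,T^{\frac{k+1}{k+2}}$.*
2. *If $0<\delta<1/64$ and $T\ge C_0(1-\lambda)^{-6}\ln(1/\delta)$, then for some i.i.d. instance, with probability greater than $\delta$,*
$$R_T\ge c_0(1-\lambda)\,k\,T^{\frac{k+1}{k+2}}\ln^{\frac1{k+2}}(1/\delta).$$

*In these instances every consumer has a concave utility, unique optimal bundles, and Lipschitz demand.*

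## 4 Main Theorem and Proof Plan

The lower bound can be matched with no assumption on the consumers.

**Theorem 4.1.** *Let $k\ge1$, $T\ge2$, $\lambda\in[0,1]$ and $\delta\in(0,1)$. Against any adaptive adversary, with probability at least $1-\delta$, Algorithm 1 satisfies*
$$R_T\le R_T^+\le228\,k\,T^{\frac{k+1}{k+2}}\ln^{\frac1{k+2}}(2T/\delta).$$

Taking $\delta=1/T$ gives the same order for the expected regret.

The theorem also applies to contract design. There are $m\ge2$ outcomes with known values $r\in[0,1]^m$. In round $t$, the principal posts payments $f_t\in[0,1]^m$. The agent has an arbitrary set of actions, each with a cost and an outcome distribution. The agent picks an action that maximizes expected payment minus cost. We assume that a maximizer exists and allow arbitrary tie-breaking. The principal sees only the outcome. Let $U_t(f)$ be the expected value minus the expected payment when agent $t$ responds to $f$.

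**Corollary 4.2.** *There is an algorithm that, against adaptively chosen agents, guarantees with probability at least $1-\delta$ that*
$$\sup_{f\in[0,1]^m}\sum_{t=1}^T\big(U_t(f)-U_t(f_t)\big)\le456\,m\,T^{\frac m{m+1}}\ln^{\frac1{m+1}}(2T/\delta).$$

The exponent is optimal. Theorem 3.2 of Ai et al. (2026) states that, for each $m\ge2$, there is $c_m>0$ such that every algorithm has expected regret at least $c_mT^{m/(m+1)}$ against some fixed agent.

The proof of Theorem 4.1 proceeds as follows. Section 5 passes to a finite grid, and Section 6 defines the algorithm. Sections 7 and 8 treat surplus and revenue, respectively. Section 9 combines them into a guarantee for one round, and Section 10 sums over the rounds. Corollary 4.2 is proved in Appendix G.

## 5 A Fine Grid Suffices

Fix an integer $K\ge2$ and let $\epsilon:=1/K$. Let $\mathcal G\subseteq\mathcal X$ be a maximal set that contains $0$ and has pairwise $\ell_\infty$-distances at least $\epsilon^2$. Every point of $\mathcal X$ is at $\ell_\infty$-distance less than $\epsilon^2$ from $\mathcal G$, and $|\mathcal G|\le(2K^2+1)^k$.

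Scaling all taxes by $1-\epsilon$ favors heavily taxed bundles, and this outweighs a rounding error of order $\epsilon^2$. The device is standard. In pricing it is usually attributed to Nisan, and Zhu et al. (2023) use it for contracts.

**Lemma 5.1.** *For every $x\in\mathcal X$ there is $c\in\mathcal G$ such that $\mathsf{SW}_\theta(c)\ge\mathsf{SW}^+_\theta(x)-6k\epsilon$ for all consumers $\theta$.*

From now on only the values of a consumer on $\mathcal G$ matter. Let $\Theta$ be the set of pairs $v:\mathcal G\to\mathbb R$, $g:\mathcal G\to[0,1]^k$ that satisfy (1) on $\mathcal G$. Its elements satisfy (2) on $\mathcal G$, so $\Theta$ is a bounded polytope. Both $\mathsf{SW}_\theta(a)$ and $P_\theta(\sigma\mid a)$ are affine in $\theta$.

For $\theta=(v,g)$ and $\bar\theta=(\bar v,\bar g)$ in $\Theta$, define their *discrepancy* at $a\in\mathcal G$ by
$$D_{\theta,\bar\theta}(a):=\frac{\|g(a)-\bar g(a)\|_2}{\sqrt k}\in[0,1].$$

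## 6 High-Level Construction of the Algorithm

The algorithm keeps a distribution $q_t\in\Delta(\mathcal G)$ over possible benchmarks. It arranges that, whenever it loses welfare relative to some $c$, the weight $q_t(c)$ tends to grow. A weight can grow by a total factor of at most $|\mathcal G|$, so the grid size enters the regret only through its logarithm.

A *plan* is a pair $(\mu,Q)$. The distribution $\mu\in\Delta(\mathcal G)$ is used to draw the taxes. The distribution $Q(\cdot\mid a,\sigma)\in\Delta(\mathcal G)$ gives the new weights after posting $a$ and seeing $\sigma$. We require all entries of $Q$ to be at least $\eta:=1/((T+1)|\mathcal G|)$.

Let $M:=(2K)^k$ and $\Gamma:=25kMK$. Define
$$\Phi_q(\mu,Q;c,\theta):=\frac{\mathsf{SW}_\theta(c)-\mathbb E_{a\sim\mu}[\mathsf{SW}_\theta(a)]}{k}-\Gamma\left(1-\mathbb E_{a\sim\mu,\ \sigma\sim P_\theta(\cdot\mid a)}\sqrt{\frac{q(c)}{Q(c\mid a,\sigma)}}\right).$$
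The first term is the normalized regret against $c$ in one round. The second credits the plan for raising the weight of $c$.

> **Algorithm 1**
>
> **Require:** $T$, $\delta$
>
> 1. Set $L\leftarrow\ln(2T/\delta)$ and $S\leftarrow(T/L)^{1/(k+2)}$. If $S<8$, post $0$ in every round and stop.
> 2. Set $K\leftarrow\lfloor S/4\rfloor$, build $\mathcal G$, and let $q_1$ be uniform on $\mathcal G$.
> 3. For $t=1,\dots,T$:
>    - Choose a plan $(\mu_t,Q_t)$ that minimizes $\max_{c\in\mathcal G,\,\theta\in\Theta}\Phi_{q_t}(\mu,Q;c,\theta)$.
>    - Post $x_t\sim\mu_t$ and obtain the signal $\sigma_t$.
>    - Set $q_{t+1}\leftarrow Q_t(\cdot\mid x_t,\sigma_t)$.

After a change of variables, the minimization is a convex program with $\mathcal O(k|\mathcal G|^2)$ variables (Appendix E). Its objective can be evaluated by solving $|\mathcal G|$ linear programs, and our parameters give $|\mathcal G|\le T^2$.

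It remains to show that a good plan always exists. By duality, we may assume that the benchmark and the consumer are drawn from a known prior. The mean consumer under that prior is the reference $\bar\theta$ in the next two sections.

## 7 Sharing the Exploration of the Surplus

The surplus is an integral of demand along a ray:
$$v(x)=-\int_0^1\langle g(sx),x\rangle\,ds.$$
Posting a random point of a segment $[0,b]$ therefore gives information on the surplus at every point of that segment. This is the sample reuse of Lunghi et al. (2026). Since $v$ is Lipschitz, the segments need only be spaced at distance $\epsilon$, although the grid has mesh $\epsilon^2$.

**Lemma 7.1.** *There are a family $\Xi\subseteq\Delta(\mathcal G)$ with $|\Xi|\le2k(2K)^{k-1}=k\epsilon M$ and a map $c\mapsto\xi_c\in\Xi$ such that, for all $c\in\mathcal G$ and $\theta,\bar\theta\in\Theta$,*
$$v(c)-\bar v(c)\le k\,\mathbb E_{a\sim\xi_c}[D_{\theta,\bar\theta}(a)]+9k\epsilon.$$

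## 8 Compressing the Candidates for the Revenue

Revenue is not continuous in the taxes. However, by (2), the Minty coordinate $z=c-g(c)$ determines both $c$ and $g(c)$ in a Lipschitz way. We discretize $z$ at resolution $\epsilon$. For each grid value, we solve a projected version of the equation $x-\bar g(x)=z$ for the *reference* consumer.

The next lemma bounds the error that comes from solving this equation for the wrong consumer. The error is controlled by the discrepancy at the solution itself, so the learner can detect it by posting that solution.

**Lemma 8.1.** *For every $\bar\theta\in\Theta$ there is a family $\mathcal N\subseteq\Delta(\mathcal G)$ with $|\mathcal N|\le M$ and the following property. For all $\theta\in\Theta$ and $c\in\mathcal G$, some $\nu\in\mathcal N$ satisfies both*
$$\mathbb E_{a\sim\nu}\|a-c\|_1\le k\,\mathbb E_{a\sim\nu}[D_{\theta,\bar\theta}(a)]+3k\epsilon,$$
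$$\mathsf{REV}_\theta(c)-\mathbb E_{a\sim\nu}[\mathsf{REV}_{\bar\theta}(a)]\le2k\,\mathbb E_{a\sim\nu}[D_{\theta,\bar\theta}(a)]+6k\epsilon.$$

## 9 Trading Regret for Information

Consider a prior $\pi\in\Delta(\mathcal G)$ and a consumer $\theta_c=(v_c,g_c)\in\Theta$ for each $c\in\mathcal G$. Write
$$\bar\theta:=\sum_c\pi_c\theta_c,\qquad D_c:=D_{\theta_c,\bar\theta},\qquad I(\mu):=\sum_c\pi_c\,\mathbb E_{a\sim\mu}[D_c(a)^2].$$
The quantity $I(\mu)$ measures how much one round played according to $\mu$ reveals about $c$.

With probability $1-\epsilon$, we draw a benchmark from the prior and play its candidate from Lemma 8.1. With probability $\epsilon$, we run a uniformly chosen experiment from Lemma 7.1. This gives the following bound.

**Lemma 9.1.** *For every $\pi$ and $(\theta_c)_{c\in\mathcal G}$ there is $\mu\in\Delta(\mathcal G)$ such that*
$$\frac1k\Big(\sum_c\pi_c\,\mathsf{SW}_{\theta_c}(c)-\mathbb E_{a\sim\mu}[\mathsf{SW}_{\bar\theta}(a)]\Big)\le27\epsilon+7\sqrt{kM\,I(\mu)}.$$

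We pair this $\mu$ with a slightly smoothed Bayesian update. The minimax theorem then yields a single plan that works for all benchmarks and all consumers.

**Lemma 9.2.** *For every $q\in\Delta(\mathcal G)$, the following minimum over plans is attained and satisfies*
$$\min_{(\mu,Q)}\ \max_{c\in\mathcal G,\,\theta\in\Theta}\Phi_q(\mu,Q;c,\theta)\le28\epsilon+\frac{\Gamma}{2T}.$$

## 10 Putting Everything Together

The normalized regret $R_T^+/k$ has four parts:

- restricting the benchmark to $\mathcal G$ costs $6\epsilon T$;
- the first term in Lemma 9.2 contributes $28\epsilon T$;
- the terms multiplied by $\Gamma$ telescope and contribute at most $3\Gamma L$;
- sampling $x_t$ from $\mu_t$ contributes at most $\sqrt{18TL}$.

Since $\Gamma=25k2^kK^{k+1}$, these parts balance when $K$ is of order $(T/L)^{1/(k+2)}$. The factor $k2^k$ becomes a constant under the $(k+2)$-th root, which is why the final bound is linear in $k$. Appendix F gives the full proof.

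## A Omitted Proofs from Section 3

*Proof of Theorem 3.1.*

**The instances are valid.** The slope of $G$ is everywhere at most $-\kappa/4$, so $v_0$ is $C^1$ and $\kappa/4$-strongly convex on $\mathbb R^k$. The bump $\phi_w$ is $C^1$, and
$$g_w(x)-g_0(x)=-\nabla\phi_w(x)=\frac\kappa8\Big(1-\frac{\|x-w\|_2^2}{r^2}\Big)_+(x-w).\tag{3}$$
Off the sphere $\partial B_w$, the Hessian of $\phi_w$ is at least $-\kappa/8$ times the identity. A line meets this sphere at most twice. Hence $v_w$ is convex along every line, and therefore convex. Since $\|w\|_2\ge\sqrt k/2>r$, we have $v_w(0)=0$.

On $[0,1]$ we have $G\in[1/4,5/8]$. By (3), $g_w(x)\in[1/8,3/4]^k$ for $x\in[0,1]^k$, and so $\frac87g_w(x)-\zeta\in[0,1]^k$. Thus every $v$ drawn from $\mathcal D_w$ is convex and $C^1$ on $\mathbb R^k$ and vanishes at $0$. Its demand $-\nabla v$ is Lipschitz and maps $[0,1]^k$ into itself.

Given such a $v$, define the concave utility
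$$u(y):=\langle p,y\rangle+\min_{x'\in[-1,2]^k}\{v(x')+\langle x',y\rangle\}.$$
For $x\in[0,1]^k$ we have $u(y)-\langle p+x,y\rangle\le v(x)$. Equality holds exactly when $x$ attains the minimum. Since $x$ is interior to $[-1,2]^k$, this happens exactly when $y=-\nabla v(x)$. So $u$ has surplus $v$ and the unique optimal bundle $-\nabla v(x)$.

Finally, $\frac78\cdot\frac1{14}=\frac18\cdot\frac12$, so the mean of $\mathcal D_w$ is $(v_w,g_w)$. We write $\mathsf{SW}_w$ for the welfare of this mean consumer.

**The gap.** We have $\mathsf{SW}_0(x)=\sum_j\psi(x_j)$, where $\psi(s)=sG(s)-\lambda\int_0^sG$. The derivative $\psi'(s)=\kappa G(s)+sG'(s)$ is positive on $(0,1/2)$ and zero on $(1/2,1)$. Hence $\mathsf{SW}_0$ attains its maximum $W^\star$ on all of $[1/2,1]^k$.

Outside $B_w$ we have $\mathsf{SW}_w=\mathsf{SW}_0\le W^\star$. At the point $x=w+\frac\alpha2\mathbf 1\in[1/2,1]^k$, equation (3) and $\phi_w\ge0$ give
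$$\mathsf{SW}_w(x)-W^\star\ge\frac\kappa8\cdot\frac34\cdot\frac{k\alpha}4\ge\frac{\kappa k\alpha}{50}.\tag{4}$$

**The number of balls.** By maximality, the balls of radius $2r$ around $\mathcal W$ cover $[1/2,3/4]^k$. Each has volume at most $(2\pi e/k)^{k/2}(2r)^k$. Therefore
$$|\mathcal W|\ge(8\sqrt{2\pi e}\,\alpha)^{-k}\ge(34\alpha)^{-k}.$$

**The information in one round.** Let $F$ be the density of $\zeta$. Each of its $k$ factors is bounded by $14$ and is $196$-Lipschitz, so $F$ is $14^{k+1}$-Lipschitz for $\|\cdot\|_1$. Under $\mathcal D_w$ and taxes $x$, the observed bundle has density
$$d_w(y\mid x)=\tfrac78F\big(\tfrac87g_w(x)-y\big)+\tfrac18,\qquad y\in[0,1]^k.$$
For $x\notin B_w$ this equals $d_0(y\mid x)$. For $x\in B_w$, equation (3) gives $\|g_w(x)-g_0(x)\|_1\le k\alpha/8$. Bounding the KL divergence by the $\chi^2$ divergence,
$$\mathrm{KL}\big(d_0(\cdot\mid x)\,\|\,d_w(\cdot\mid x)\big)\le\int\frac{(d_0-d_w)^2}{d_w}\le8\Big(\frac{14^{k+1}k\alpha}8\Big)^2\le400^{k+1}\alpha^2.$$

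**Change of measure.** Fix $\ell\in(0,T]$ and set $\alpha:=2^{-14}(\ell/T)^{1/(k+2)}$. Let $\mathbb P_w$ denote probability when consumers are i.i.d. from $\mathcal D_w$. Let $N_w$ count the rounds with $x_t\in B_w$.

The balls are disjoint, so some $w\in\mathcal W$ has $\mathbb E_0[N_w]\le T(34\alpha)^k$. Fix this $w$. By the chain rule, the KL divergence between the laws of the observed history under $\mathbb P_0$ and $\mathbb P_w$ is at most
$$T(34\alpha)^k\,400^{k+1}\alpha^2\le T(13600\,\alpha)^{k+2}\le\ell.$$
Let $\mathcal E:=\{N_w\le T/2\}$. Markov's inequality gives $\mathbb P_0(\mathcal E)\ge1/2$. By data processing, $\ell\ge\mathbb P_0(\mathcal E)\ln(1/\mathbb P_w(\mathcal E))-\ln2$. Therefore
$$\mathbb P_w(\mathcal E)\ge\tfrac14e^{-2\ell}.$$

Let $x^\star$ maximize the continuous function $\mathsf{SW}_w$, and let $\bar R:=\sum_t(\mathsf{SW}_w(x^\star)-\mathsf{SW}_w(x_t))$. Every summand is non-negative. By (4), $\bar R\ge\kappa k\alpha T/100$ on $\mathcal E$. Moreover,
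$$R_T\ge\sum_t\big(\mathsf{SW}_{\theta_t}(x^\star)-\mathsf{SW}_{\theta_t}(x_t)\big)=\bar R+Y.$$
Under $\mathbb P_w$, the term $Y$ is a sum of martingale differences, each with conditional range at most $4k$.

For part 1, take $\ell=1$ and use $\mathbb E_w[Y]=0$.

For part 2, take $\ell=\frac14\ln(1/\delta)$, so that $\mathbb P_w(\mathcal E)\ge\sqrt\delta/4>2\delta$. By the Azuma–Hoeffding inequality, $Y\ge-k\sqrt{8T\ln(1/\delta)}$ with probability at least $1-\delta$. Put $\tau:=\ln(1/\delta)/T$. Then, with probability greater than $\delta$,
$$R_T\ge kT\Big(\frac{\kappa\,\tau^{1/(k+2)}}{100\cdot2^{15}}-\sqrt{8\tau}\Big).$$
For $C_0\ge1$ we have $\tau^{1/2-1/(k+2)}\le\tau^{1/6}\le\kappa\,C_0^{-1/6}$. So for a large enough absolute constant $C_0$, the second term is at most half of the first. ∎

## B Omitted Proof from Section 5

*Proof of Lemma 5.1.* The point $(1-\epsilon)x$ lies in $\mathcal X$. Choose $c=(1-\epsilon)x+e\in\mathcal G$ with $\|e\|_\infty\le\epsilon^2$. Then $\|c-x\|_1\le\frac32k\epsilon$.

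Let $y$ be optimal at $x$. Adding the optimality inequalities for $y$ at $x$ and for $g(c)$ at $c$ gives $\langle g(c)-y,c-x\rangle\le0$. Since $c-x=e-\epsilon x$,
$$\epsilon\langle g(c)-y,x\rangle\ge\langle g(c)-y,e\rangle\ge-k\epsilon^2.$$
Hence
$$\langle c,g(c)\rangle\ge\langle x,g(c)\rangle-\|c-x\|_1\ge\langle x,y\rangle-\tfrac52k\epsilon.$$
The function $\lambda v+h$ changes by at most $2\|c-x\|_1\le3k\epsilon$ between $x$ and $c$. Adding the two losses and taking the supremum over $y$ proves the claim. ∎

## C Omitted Proof from Section 7

*Proof of Lemma 7.1.* For $c=0$ the inequality holds with any distribution, so we consider $c\ne0$.

Cover the boundary of $[-1,1]^k$ by $2k(2K)^{k-1}$ pieces of $\ell_\infty$-diameter at most $\epsilon$. Assign each nonzero $c\in\mathcal G$ to a piece that contains $c/\|c\|_\infty$. Fix a piece with at least one assigned point, and let $b$ be an assigned point of largest $\ell_\infty$-norm.

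Set $a_0:=0$. For $i\in[K]$, choose $a_i\in\mathcal G$ within $\ell_\infty$-distance $\epsilon^2$ of $i\epsilon b\in\mathcal X$. Let $\xi$ be the law of $a_i$ for $i$ uniform in $[K]$. We set $\xi_c:=\xi$ for all $c$ assigned to this piece.

Write $s_i:=\langle g(a_i),b\rangle$ and $\bar s_i:=\langle\bar g(a_i),b\rangle$. Since $\|a_i-a_{i-1}-\epsilon b\|_1\le2k\epsilon^2$, inequality (1) gives
$$v(a_i)-v(a_{i-1})\le-\epsilon s_i+2k\epsilon^2,\qquad \bar v(a_i)-\bar v(a_{i-1})\ge-\epsilon\bar s_{i-1}-2k\epsilon^2.$$
We also have $|\bar s_i-s_i|\le kD_{\theta,\bar\theta}(a_i)$ and $|\bar s_0-\bar s_n|\le k$. Summing over $i\le n$ gives, for every $n\in\{0,\dots,K\}$,
$$v(a_n)-\bar v(a_n)\le\epsilon\sum_{i=1}^n(\bar s_i-s_i)+\epsilon(\bar s_0-\bar s_n)+4k\epsilon\le k\,\mathbb E_\xi[D_{\theta,\bar\theta}]+5k\epsilon.$$

Now let $c$ be assigned to the piece, and put $\tau:=\|c\|_\infty/\|b\|_\infty\le1$. Then $\|c-\tau b\|_\infty\le\epsilon$. If $n$ is an integer nearest to $\tau K$, then
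$$\|c-a_n\|_\infty\le\epsilon+\epsilon/2+\epsilon^2\le2\epsilon.$$
By (2), replacing $a_n$ by $c$ changes $v-\bar v$ by at most $4k\epsilon$. ∎

## D Omitted Proof from Section 8

*Proof of Lemma 8.1.*

**The family.** For $x\in\mathcal X$, let $\rho_x\in\Delta(\mathcal G)$ give each $a$ a probability proportional to $(\epsilon^2-\|a-x\|_\infty)_+$. Some weight is always positive, so $\rho_x$ is well defined and continuous in $x$. Hence $\tilde g(x):=\mathbb E_{a\sim\rho_x}[\bar g(a)]$ is continuous.

Let $\mathcal Z$ be a set of $(2K)^k$ points such that every point of $[-2,1]^k$ is within $\ell_\infty$-distance $\epsilon$ of $\mathcal Z$. Let $\Pi$ be the Euclidean projection onto $\mathcal X$. For each $z\in\mathcal Z$, Brouwer's theorem gives $x_z\in\mathcal X$ with
$$x_z=\Pi\big(z+\tilde g(x_z)\big).$$
Set $\mathcal N:=\{\rho_{x_z}:z\in\mathcal Z\}$. This family does not depend on $\theta$ or $c$.

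Now fix $\theta$ and $c$. Since $c-g(c)\in[-2,1]^k$, there is $z=c-g(c)+e\in\mathcal Z$ with $\|e\|_\infty\le\epsilon$. Write $x:=x_z$, $\nu:=\rho_x$ and $\bar D:=\mathbb E_\nu[D_{\theta,\bar\theta}]$. The optimality condition for the projection reads
$$\big\langle c-x+e+\tilde g(x)-g(c),\ x'-x\big\rangle\le0\qquad\text{for all }x'\in\mathcal X.\tag{5}$$
Every $a$ in the support of $\nu$ satisfies $\|a-x\|_1\le k\epsilon^2$.

**Distance.** Let $d:=\|c-x\|_2$. Taking $x'=c$ in (5) gives
$$d^2\le\mathbb E_\nu\langle g(c)-g(a),c-x\rangle+\mathbb E_\nu\langle g(a)-\bar g(a),c-x\rangle-\langle e,c-x\rangle.$$
By (2),
$$\langle g(c)-g(a),c-x\rangle\le\langle g(c)-g(a),a-x\rangle\le k\epsilon^2.$$
Applying Cauchy–Schwarz to the other two terms gives $d^2\le k\epsilon^2+\sqrt k(\bar D+\epsilon)\,d$. Hence $d\le\sqrt k(\bar D+2\epsilon)$, and
$$\|c-x\|_1\le k(\bar D+2\epsilon).\tag{6}$$
Adding $\|a-x\|_1\le k\epsilon^2$ proves the first inequality of the lemma.

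**Revenue.** Taking $x'=0$ in (5) gives
$$\langle x,\tilde g(x)\rangle\ge\langle x,g(c)\rangle-\langle x,c-x+e\rangle\ge\mathsf{REV}_\theta(c)-2\|c-x\|_1-k\epsilon.$$
Moreover, $\mathbb E_\nu[\mathsf{REV}_{\bar\theta}(a)]\ge\langle x,\tilde g(x)\rangle-k\epsilon^2$. Together with (6), this proves the second inequality. ∎

## E Omitted Proofs from Section 9

*Proof of Lemma 9.1.* By convexity, $\bar\theta\in\Theta$. Let $\mathcal N$ be its family from Lemma 8.1, and let $\nu_c\in\mathcal N$ be the distribution for the pair $(\theta_c,c)$. We decompose
$$\begin{aligned}\mathsf{SW}_{\theta_c}(c)-\mathbb E_{\nu_c}[\mathsf{SW}_{\bar\theta}(a)]={}&\big(\mathsf{REV}_{\theta_c}(c)-\mathbb E_{\nu_c}[\mathsf{REV}_{\bar\theta}(a)]\big)+\lambda\big(v_c(c)-\bar v(c)\big)\\&+\mathbb E_{\nu_c}\big[(\lambda\bar v+h)(c)-(\lambda\bar v+h)(a)\big].\end{aligned}$$
Lemma 8.1 bounds the first term and Lemma 7.1 bounds the second. The third is at most $2\,\mathbb E_{\nu_c}\|a-c\|_1$, which Lemma 8.1 also bounds. Together they give
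$$\frac1k\big(\mathsf{SW}_{\theta_c}(c)-\mathbb E_{\nu_c}[\mathsf{SW}_{\bar\theta}]\big)\le21\epsilon+4\,\mathbb E_{\nu_c}[D_c]+\mathbb E_{\xi_c}[D_c].\tag{7}$$

Define
$$\mu_0:=\sum_c\pi_c\nu_c,\qquad\mu_1:=\frac1{|\Xi|}\sum_{\xi\in\Xi}\xi,\qquad\mu:=(1-\epsilon)\mu_0+\epsilon\mu_1.$$
The function $I$ is linear and non-negative, so $I(\mu_0)\le2I(\mu)$ and $I(\mu_1)\le I(\mu)/\epsilon$.

For $\nu\in\mathcal N$, let $\omega_\nu:=\sum_{c:\nu_c=\nu}\pi_c$. Then $\omega_\nu\nu\le\mu_0$ pointwise. Summing over those $c$ with $\pi_c>0$, Cauchy–Schwarz and Jensen's inequality give
$$\sum_c\pi_c\mathbb E_{\nu_c}[D_c]\le\sqrt{\sum_c\frac{\pi_c}{\omega_{\nu_c}}}\ \sqrt{\sum_c\pi_c\,\omega_{\nu_c}\mathbb E_{\nu_c}[D_c^2]}\le\sqrt{M\,I(\mu_0)}\le\sqrt{2M\,I(\mu)}.$$
Similarly, $\xi_c\le|\Xi|\,\mu_1$ pointwise and $|\Xi|\le k\epsilon M$. Hence
$$\sum_c\pi_c\mathbb E_{\xi_c}[D_c]\le\sqrt{|\Xi|\,I(\mu_1)}\le\sqrt{kM\,I(\mu)}.$$

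Now average (7) over $\pi$. Since $|\mathsf{SW}_{\bar\theta}|\le3k$, replacing $\mu_0$ by $\mu$ on the left side adds at most $6\epsilon$. The claim follows from $4\sqrt2+1\le7$. ∎

*Proof of Lemma 9.2.*

**Duality.** Use the variables $\mu(a)$ and $n(c,a,\sigma):=\mu(a)Q(c\mid a,\sigma)$. Plans correspond to the points of the compact polytope
$$\mu\in\Delta(\mathcal G),\qquad n(c,a,\sigma)\ge\eta\,\mu(a),\qquad\sum_cn(c,a,\sigma)=\mu(a).$$
When $\mu(a)=0$, the choice of $Q(\cdot\mid a,\sigma)$ does not affect $\Phi_q$.

In these variables, $\Phi_q$ is an affine function plus a non-negative combination of terms $\mu(a)^{3/2}n(c,a,\sigma)^{-1/2}$. Each term is the perspective of the convex function $s\mapsto s^{-1/2}$, and so it is convex. It is at most $\mu(a)\eta^{-1/2}$, so it extends continuously by $0$ at $\mu(a)=0$. Thus $\Phi_q$ is continuous and convex on the polytope.

For fixed $c$, the function $\Phi_q$ is affine in $\theta$. The maximum can therefore be restricted to the finitely many pairs $(c,\theta)$ in which $\theta$ is a vertex of $\Theta$. In particular, the minimum is attained.

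By the minimax theorem, it suffices to find, for each distribution over these pairs, a plan whose expected $\Phi_q$ is at most $28\epsilon+\Gamma/(2T)$. Fix such a distribution. Let $\pi$ be the law of $c$, and let $\theta_c\in\Theta$ be the conditional mean of $\theta$ given $c$, chosen arbitrarily if $\pi_c=0$. The expected value of $\Phi_q$ equals $\sum_c\pi_c\Phi_q(\mu,Q;c,\theta_c)$.

**The plan.** Take $\mu$ from Lemma 9.1, and set
$$Q(c\mid a,\sigma):=\frac T{T+1}\cdot\frac{\pi_cP_{\theta_c}(\sigma\mid a)}{P_{\bar\theta}(\sigma\mid a)}+\eta.$$
If $P_{\bar\theta}(\sigma\mid a)=0$, replace the second fraction by $\pi_c$. This is a valid plan because $P_{\bar\theta}=\sum_c\pi_cP_{\theta_c}$.

Fix $a$, and let $A_c:=\sum_\sigma\sqrt{P_{\theta_c}(\sigma\mid a)P_{\bar\theta}(\sigma\mid a)}$. For $s,s'\in[0,1]$,
$$\Big(\sqrt{ss'}+\sqrt{(1-s)(1-s')}\Big)^2\le1-(s-s')^2.$$
To see this, write $s=\sin^2\beta$ and $s'=\sin^2\beta'$ with $\beta,\beta'\in[0,\pi/2]$. The left side is $1-\sin^2(\beta-\beta')$, and $s-s'=\sin(\beta+\beta')\sin(\beta-\beta')$.

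Averaging this inequality over the $k$ goods and using Jensen's inequality gives $A_c^2\le1-D_c(a)^2$. Consequently,
$$\begin{aligned}\sum_{c,\sigma}\pi_cP_{\theta_c}(\sigma\mid a)\sqrt{\frac{q(c)}{Q(c\mid a,\sigma)}}&\le\sqrt{1+\tfrac1T}\ \sum_c\sqrt{q(c)\pi_c}\,A_c\\&\le\sqrt{1+\tfrac1T}\ \sqrt{1-\sum_c\pi_cD_c(a)^2}\\&\le1+\frac1{2T}-\frac12\sum_c\pi_cD_c(a)^2.\end{aligned}$$
The second step is Cauchy–Schwarz with $\sum_cq(c)=1$.

Averaging over $a\sim\mu$ and applying Lemma 9.1, we get
$$\sum_c\pi_c\Phi_q(\mu,Q;c,\theta_c)\le27\epsilon+7\sqrt{kM\,I(\mu)}-\frac\Gamma2I(\mu)+\frac\Gamma{2T}\le27\epsilon+\frac{49kM}{2\Gamma}+\frac\Gamma{2T}.$$
Since $\Gamma=25kM/\epsilon$, the middle term on the right is at most $\epsilon$. ∎

## F Proof of Theorem 4.1

We must show that $R_T^+\le228\,kT/S$. If $S<8$, then $R_T^+\le6kT\le48\,kT/S$. So assume $S\ge8$. Then $K\ge2$ and $S/6\le K\le S/4$.

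Let $\mathbb E_t$ denote expectation conditional on the first $t-1$ rounds and on $\theta_t$. For $c\in\mathcal G$, define $Z_t(c):=\sqrt{q_t(c)/q_{t+1}(c)}$, which is positive and bounded. The restriction of $\theta_t$ to $\mathcal G$ lies in $\Theta$. Lemma 9.2 therefore gives
$$\frac1k\big(\mathsf{SW}_{\theta_t}(c)-\mathbb E_t[\mathsf{SW}_{\theta_t}(x_t)]\big)\le28\epsilon+\frac\Gamma{2T}+\Gamma\big(1-\mathbb E_t[Z_t(c)]\big).\tag{8}$$

The product $\prod_{t=1}^TZ_t(c)/\mathbb E_t[Z_t(c)]$ has expectation $1$. By Markov's inequality and a union bound, with probability at least $1-\delta/2$ it is at most $2|\mathcal G|/\delta$ for every $c$. On this event, the inequality $1-s\le-\ln s$ gives
$$\sum_{t=1}^T\big(1-\mathbb E_t[Z_t(c)]\big)\le\ln\frac{2|\mathcal G|}\delta+\frac12\ln\frac{q_{T+1}(c)}{q_1(c)}\le\ln\frac2\delta+\frac32\ln|\mathcal G|.\tag{9}$$

By the Azuma–Hoeffding inequality, with probability at least $1-\delta/2$,
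$$\frac1k\sum_{t=1}^T\big(\mathbb E_t[\mathsf{SW}_{\theta_t}(x_t)]-\mathsf{SW}_{\theta_t}(x_t)\big)\le\sqrt{18T\ln(2/\delta)}.\tag{10}$$

Combining Lemma 5.1 with (8)–(10), with probability at least $1-\delta$,
$$\frac{R_T^+}k\le34\epsilon T+\Gamma\Big(\frac12+\ln\frac2\delta+\frac32\ln|\mathcal G|\Big)+\sqrt{18TL}.$$

It remains to substitute the parameters. We have $(4K)^{k+2}\le T/L\le T$. Hence $|\mathcal G|\le(4K)^{2k}\le T^2$, and the parenthesis is at most $3L$. Moreover,
$$3\Gamma L=75\,k\,2^kK^{k+1}L\le\frac{75}{16}\,k\,2^{-k}\,\epsilon T\le3\epsilon T,\qquad\sqrt{18TL}\le\sqrt{18}\,(4K)^{-3/2}\,T\le\epsilon T.$$
Therefore $R_T^+\le38\,k\epsilon T\le228\,kT/S$. ∎

## G Proof of Corollary 4.2

We use payment differences as coordinates, as Ai et al. (2026) do. Index the outcomes by $0,\dots,k$, where $k=m-1$. For a contract $f$, let
$$x(f)_j:=\tfrac12\big((r_j-f_j)-(r_0-f_0)\big),\qquad j\in[k].$$
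The set $\mathcal X:=x([0,1]^m)\subseteq[-1,1]^k$ is compact and convex, and it contains $x(r)=0$.

With the convention $x_0:=0$, define
$$H(x):=\min_{0\le j\le k}\big(r_j/2-x_j\big),\qquad f^x_j:=r_j-2x_j-2H(x).$$
If $x=x(f)$, then $f_j=r_j-2x_j-(r_0-f_0)$ for all $j$. It follows that $\min_jf_j=2H(x)-(r_0-f_0)$ and $f^x=f-(\min_jf_j)\mathbf 1$. Thus $f^x\in[0,1]^m$ and $x(f^x)=x$. Also $r_0-f_0\le2H(x)$, with equality for $f=f^x$.

Fix an agent. Under a contract $f$ with $x(f)=x$, an action with outcome law $P$ and cost $\gamma$ gives the agent utility
$$\langle P,r\rangle-\gamma-2\sum_{j\ge1}P_jx_j-(r_0-f_0).$$
The best responses to $f$ are therefore exactly the maximizers in
$$V(x):=\max_{(P,\gamma)}\Big\{\tfrac12\big(\langle P,r\rangle-\gamma\big)-\sum_{j\ge1}P_jx_j\Big\}.$$
Let $v:=V-V(0)$, and let $g(x):=(P_j)_{j\in[k]}$ for the action chosen under $f^x$. Then $\theta=(v,g)$ satisfies (1), which is the only property of consumers used in the proof of Theorem 4.1. Likewise, for any $f$, the vector $y=(P_j)_{j\in[k]}$ of the action chosen under $f$ is optimal at $x(f)$.

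Take $\lambda=0$ and $h:=H-H(0)$, which is $1$-Lipschitz for $\|\cdot\|_1$. The principal's utility is $U(f)=2\langle x(f),y\rangle+r_0-f_0$. Therefore
$$U(f)\le2\,\mathsf{SW}^+_\theta(x(f))+2H(0),\qquad U(f^x)=2\,\mathsf{SW}_\theta(x)+2H(0).$$

Run Algorithm 1 and post $f_t:=f^{x_t}$. After seeing the outcome $o_t$, draw $j$ uniformly from $[k]$ and use the signal $(j,\mathbb I(o_t=j))$. This signal has law $P_{\theta_t}(\cdot\mid x_t)$. The principal's regret is then at most $2R_T^+$, and Theorem 4.1 with $k=m-1$ completes the proof. ∎
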